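\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[The Poisson-Voronoi cell around a convex body]
{The Poisson-Voronoi cell around a convex body:\\ three means from one integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Add the origin to a planar Poisson point process and condition its Voronoi cell to contain a given convex body. Calka, Demichel and Enriquez found the high-intensity asymptotics of the mean defect area, defect perimeter and number of vertices of this cell, for a smooth body and for a polygon. We give a short, self-contained proof of their six formulas. An integration by parts in Cauchy's formula splits the defect perimeter into nonnegative contributions of the edges. The three means then become exact integrals of explicit weights against the probability that a point lies in the cell, and in each case one change of variables evaluates all three. For a polygon, the proof also gives error terms for the perimeter and the number of vertices.
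\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main issue and related work}

This paper is about the following problem, which is Question~2 of Calka, Demichel and Enriquez \cite{CDE16}.

\medskip
\begin{center}
\begin{minipage}{13cm}
\textsc{Question:} \textit{The Poisson-Voronoi cell of the origin is conditioned to contain a convex body $K$. At high intensity, by how much do its area and perimeter exceed those of $K$ on average, and how many vertices does it have?}
\end{minipage}
\end{center}
\medskip

It is an outer counterpart of the problem on random convex hulls solved by R\'enyi and Sulanke \cite{RS63,RS64}, who also counted the vertices of a polygon cut out around $K$ by isotropic random lines \cite{RS68}. For the Voronoi cell, Calka and Schreiber \cite{CS05} obtained the area and the number of vertices when $K$ is a disk. The answer for smooth bodies and for polygons is the main result of \cite{CDE16}, stated there as Theorems 1.1 and 1.2.

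In \cite{CDE16}, the area comes from an estimate of the Voronoi flower, and the other two quantities take much more work. The perimeter is deduced from the limit law of the support point of the cell in a given direction, which is found with a four-dimensional formula of Blaschke-Petkantschin type. For a polygon, this is done at each angular distance $\lambda^{-\gamma}$ from the edge normals, where $\lambda$ is the intensity, with a change of regime at $\gamma=\frac12$. The number of vertices then follows by linearising an Efron-type identity. The journal version \cite{CDE21} also rests on the flower, the support function and an Efron-type identity.

A second approach has been developed, in every dimension, for closely related models of random hyperplanes. It passes to the polar body and proves approximation theorems for convex hulls of non-uniform random points. See B\"or\"oczky, Fodor and Hug \cite{BFH10} for the mean width and the number of facets, Fodor, Hug and Ziebarth \cite{FHZ16} for the volume, B\"or\"oczky and Schneider \cite{BS10} for simplicial polytopes, and Hug and Schneider \cite{HS20} for Poisson processes.

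We show that in the plane the perimeter and the number of vertices can be computed together with the area, by the same integral. No support points, Efron identity, Hausdorff distance estimate or polarity are needed. Beyond elementary convexity and calculus, we use only Cauchy's perimeter formula and the Mecke formula.

Several ingredients are borrowed. The integral for the area is the starting point of \cite{CDE16}, and our estimates of its exponent are versions of Lemmas 3.1 and 4.1 there, proved here afresh. Counting vertices as pairs of lines goes back to \cite{RS68}. The function $\omega-\sin\omega$ and the coordinates given by tangent lines come from Crofton's integral geometry, see \cite{San76}. Lemma~\ref{lem:cauchy} is an elementary relative of the perimeter formulas of Cauchy and Minkowski, for which see \cite{ABF05}, and we claim no priority for it. What appears to be new is its use for the mean perimeter, and the resulting common treatment of the three means.

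\subsection{Answer to the Question: statement of the results}

Throughout, $K\subset\R^2$ is a convex body with the origin $o$ in its interior, and $\cP_\lambda$ is a homogeneous Poisson point process of intensity $\lambda$. Let $K_\lambda$ be the cell of $o$ in the Voronoi tessellation of $\cP_\lambda\cup\{o\}$, conditioned to contain $K$. Writing $\cA$, $\cU$ and $\cN$ for area, perimeter and number of vertices, we put
\[
E_0=\E(\cA(K_\lambda))-\cA(K),\qquad E_1=\E(\cU(K_\lambda))-\cU(K),\qquad E_2=\E(\cN(K_\lambda)).
\]

Call $K$ \emph{smooth} if $\partial K$ is a $\mathcal C^2$ curve with positive curvature. In that case $r_s$ is the radius of curvature and $n_s$ the outer unit normal at $s\in\partial K$.

\begin{theo}[Smooth case, \cite{CDE16}]\label{theo:smooth}
If $K$ is smooth, then as $\lambda\to\infty$,
\begin{align*}
(i)\quad& E_0\sim\lambda^{-\frac23}\,2^{-2}3^{-\frac13}\,\Gamma(\tfrac23)\int_{\partial K}r_s^{\frac13}\langle s,n_s\rangle^{-\frac23}\dd s,\\
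(ii)\quad& E_1\sim\lambda^{-\frac23}\,3^{-\frac43}\,\Gamma(\tfrac23)\int_{\partial K}r_s^{-\frac23}\langle s,n_s\rangle^{-\frac23}\dd s,\\
(iii)\quad& E_2\sim\lambda^{\frac13}\,2^{2}3^{-\frac43}\,\Gamma(\tfrac23)\int_{\partial K}r_s^{-\frac23}\langle s,n_s\rangle^{\frac13}\dd s.
\end{align*}
\end{theo}

When $K$ is a polygon with $n$ edges, let $\ell_i$ be the length of the $i$-th edge and $p_i$ the distance from $o$ to the line containing it.

\begin{theo}[Polygonal case]\label{theo:polygon}
If $K$ is a polygon, then as $\lambda\to\infty$,
\begin{align*}
(i)\quad& E_0\sim\lambda^{-\frac12}\,2^{-\frac92}\pi^{\frac32}\sum_{i=1}^n p_i^{-\frac12}\ell_i^{\frac32},\\
(ii)\quad& E_1=\frac{\log\lambda}{6\lambda}\sum_{i=1}^n p_i^{-1}+\OO(\lambda^{-1}),\\
(iii)\quad& E_2=\tfrac23\,n\log\lambda+\OO(1).
\end{align*}
\end{theo}

This is Theorem 1.2 of \cite{CDE16}, with error terms added in (ii) and (iii). That paper goes on to apply the two theorems to a random nucleus and to more general empty regions. We do not revisit those applications.

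Section~\ref{sec:tools} gives an exact formula for the three means, valid for every $K$. Sections~\ref{sec:smooth} and~\ref{sec:polygon} evaluate it in the two cases. Section~\ref{sec:further} carries the proof over to the Crofton cell.

\section{Strategy and key tools}\label{sec:tools}

The letters $c$ and $C$ stand for positive constants that may change from line to line. They depend only on $K$, as do the constants in $\OO(\cdot)$ unless we say otherwise. Angles are taken modulo $2\pi$. Let $u_\phi=(\cos\phi,\sin\phi)$ and $v_\phi=(-\sin\phi,\cos\phi)$. The support function $p(\phi)=\max_{y\in K}\langle y,u_\phi\rangle$ is positive and Lipschitz.

\emph{Cauchy's formula} \cite{San76} states that $\cU(K)=\int_0^{2\pi}p(\phi)\dd\phi$. The \emph{Mecke formula} \cite[Corollary 3.2.3]{SW08} states that, for a Poisson process $\Pi$ with diffuse intensity measure $\mu$ and a measurable $g\ge0$,
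\[
\E\sum_{\substack{y_1,\dots,y_k\in\Pi\\ \text{distinct}}}g\big(y_1,\dots,y_k,\Pi\setminus\{y_1,\dots,y_k\}\big)
=\int\E\, g(y_1,\dots,y_k,\Pi)\dd\mu(y_1)\cdots\!\dd\mu(y_k).
\]

The bisector of $o$ and a nucleus $2hu_\phi$ is the line $H(\phi,h)=\{x:\langle x,u_\phi\rangle=h\}$. The cell of $o$ contains $K$ exactly when no nucleus has $h<p(\phi)$. Hence $K_\lambda$ is the intersection of the half-planes $\langle x,u_\phi\rangle\le h$, where $(\phi,h)$ ranges over a Poisson process with intensity measure
\begin{equation}\label{eq:intensity}
4\lambda h\dd h\dd\phi\quad\text{on }\{h>p(\phi)\}.
\end{equation}
Almost surely, these lines form a locally finite family, their normals are dense in the circle, and no three are concurrent. So $K_\lambda$ is a bounded polygon with $K$ in its interior, and each of its vertices lies on exactly two lines.

For $x\notin K$, put
\[
f_x(\phi)=\langle x,u_\phi\rangle-p(\phi),\qquad I(x)=\{\phi:f_x(\phi)>0\}.
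\]
The set $I(x)$ is an open arc $(\theta,\theta+\omega)$ with $0<\omega<\pi$. Its endpoints are the normal directions of the two support lines of $K$ through $x$, and $\theta=\theta(x)$ and $\omega=\omega(x)$ are continuous in $x$. The points with a given value of $\theta$ form an open half-line $T_\theta$. It is the part of the support line $H(\theta,p(\theta))$ that lies beyond $K$ in the direction $v_\theta$.

A line of the process cuts $x$ off when $\phi\in I(x)$ and $p(\phi)<h<\langle x,u_\phi\rangle$. Therefore
\begin{equation}\label{eq:void}
\P(x\in K_\lambda)=e^{-\lambda\Phi(x)},\qquad
\Phi(x)=2\int_{I(x)}\big(\langle x,u_\phi\rangle+p(\phi)\big)f_x(\phi)\dd\phi .
\end{equation}
In the language of \cite{CDE16}, $\frac14\Phi(x)$ is the area that $x$ adds to the Voronoi flower of $K$. This is the only probability we shall compute. The next lemma is the reason why it suffices for the perimeter. We write $\sigma$ for length measure.

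\begin{lem}\label{lem:cauchy}
Let $L$ be a convex polygon with $K$ in its interior, and let $u_{\phi(x)}$ be its outer normal at $x\in\partial L$. Then
\[
\cU(L)-\cU(K)=\int_{\partial L}\big(1-\cos(\phi(x)-\theta(x))\big)\dd\sigma(x).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
Each half-line $T_\theta$ meets $\partial L$ at exactly one point $x(\theta)$. The map $\theta\mapsto x(\theta)$ is the inverse of a continuous bijection from $\partial L$ to the circle, so it is a homeomorphism. It runs anticlockwise, because $\langle x(\theta),u_\theta\rangle=p(\theta)>0$. The unit tangent of $\partial L$ is $v_{\phi(x)}$, and $\frac{\mathrm d}{\mathrm d\theta}v_\theta=-u_\theta$. A Stieltjes integration by parts along the closed curve gives
\[
\int_{\partial L}\cos(\phi(x)-\theta(x))\dd\sigma(x)
=\int_0^{2\pi}\langle v_\theta,\mathrm dx(\theta)\rangle
=\int_0^{2\pi}\langle u_\theta,x(\theta)\rangle\dd\theta
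=\int_0^{2\pi}p(\theta)\dd\theta,
\]
and this is $\cU(K)$ by Cauchy's formula.
\end{proof}

\begin{prop}\label{prop:exact}
For $k=0,1,2$ and every $\lambda>0$,
\begin{equation}\label{eq:exact}
E_k=(4\lambda)^k\int_{\R^2\setminus K}w_k(x)\,e^{-\lambda\Phi(x)}\dd x,
\end{equation}
where, with $h_\alpha=\langle x,u_{\theta+\alpha}\rangle$,
\[
w_0=1,\qquad
w_1=\int_0^\omega h_\alpha(1-\cos\alpha)\dd\alpha,\qquad
w_2=\iint_{0<\alpha<\beta<\omega}h_\alpha h_\beta\sin(\beta-\alpha)\dd\alpha\dd\beta .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
All integrands are nonnegative, so integrals may be exchanged freely. For $k=0$, integrate \eqref{eq:void} over $x$.

A point $x$ on one or two given lines of the process belongs to $K_\lambda$ exactly when none of the other lines cuts it off. In the Mecke formula this condition therefore produces the factor $e^{-\lambda\Phi(x)}$.

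For $k=1$, apply Lemma~\ref{lem:cauchy} to $L=K_\lambda$ and sum over the lines that carry the edges:
\[
E_1=\int_0^{2\pi}\int_{p(\phi)}^\infty4\lambda h\int_{H(\phi,h)}\big(1-\cos(\phi-\theta(x))\big)e^{-\lambda\Phi(x)}\dd\sigma(x)\dd h\dd\phi .
\]
For fixed $\phi$ we have $\mathrm d\sigma\dd h=\mathrm dx$ and $h=\langle x,u_\phi\rangle$, and the condition $h>p(\phi)$ reads $\phi\in I(x)$. Putting $\phi=\theta+\alpha$ gives \eqref{eq:exact}.

For $k=2$, count the unordered pairs of lines $H(\phi,h)$, $H(\phi',h')$ whose common point $x$ lies in $K_\lambda$. For fixed directions, the map $x\mapsto(h,h')=(\langle x,u_\phi\rangle,\langle x,u_{\phi'}\rangle)$ is linear with determinant $\sin(\phi'-\phi)$. Hence
\[
E_2=\frac{(4\lambda)^2}{2}\int_{\R^2\setminus K}e^{-\lambda\Phi(x)}\iint_{I(x)^2}\langle x,u_\phi\rangle\langle x,u_{\phi'}\rangle\,|\sin(\phi'-\phi)|\dd\phi\dd\phi'\dd x,
\]
which is \eqref{eq:exact}.
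\end{proof}

The last lemma of this section reduces the integrand to two quantities that do not depend on the origin, namely $\omega(x)$ and
\[
\Psi(x)=\int_{I(x)}f_x(\phi)\dd\phi .
\]
We write $e^{\OO(\omega)}$ for a factor between $e^{-C\omega}$ and $e^{C\omega}$.

\begin{lem}\label{lem:weights}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item[$(i)$] On $\R^2\setminus K$ we have $\Phi\ge c\Psi$ and $w_k\le\|x\|^k\omega^3$.
\item[$(ii)$] Uniformly for $x$ in a given bounded subset of $\R^2\setminus K$ and $\phi_*$ in the closure of $I(x)$,
\[
\Phi=4p(\phi_*)\,\Psi\, e^{\OO(\omega)},\qquad w_k=\tfrac16\,p(\phi_*)^k\,\omega^3e^{\OO(\omega)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Without the factors $h_\alpha$ and $h_\beta$, the integrals defining $w_1$ and $w_2$ are both equal to $\omega-\sin\omega$. This is at most $\omega^3$, and it equals $\frac16\omega^3e^{\OO(\omega)}$. On $I(x)$ we have $c\le p(\phi)<\langle x,u_\phi\rangle\le\|x\|$, which gives (i). For bounded $x$, the functions $p(\phi)$ and $\langle x,u_\phi\rangle$ are uniformly Lipschitz in $\phi$, and they agree at the endpoints of $I(x)$. So both equal $p(\phi_*)e^{\OO(\omega)}$ on $I(x)$, which gives (ii).
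\end{proof}

\section{Answer to the Question: the smooth case}\label{sec:smooth}

Let $K$ be smooth, let $s(\theta)\in\partial K$ be the point with outer normal $u_\theta$, and let $r(\theta)$ be the radius of curvature there. Then $r$ is continuous and positive, and $s'(\theta)=r(\theta)v_\theta$. Since the half-lines $T_\theta$ partition $\R^2\setminus K$, each $x\notin K$ has a unique expression
\[
x=s(\theta)+tv_\theta,\qquad t>0 .
\]
From $\partial_\theta x=rv_\theta-tu_\theta$ and $\partial_tx=v_\theta$ we get $\mathrm dx=t\dd t\dd\theta$.

\subsection{The effect of adding a point}

\begin{lem}\label{lem:smooth}
For all $\theta$ and $t$ we have $\omega\le Ct$ and $\Psi\ge c\min(t,t^3)$. For fixed $\theta$, as $t\to0$,
\[
\omega\sim\frac{2t}{r(\theta)},\qquad \Psi\sim\frac{2t^3}{3r(\theta)^2}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
For $0<\alpha<\pi$,
\begin{align*}
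f_x(\theta+\alpha)=\langle x-s(\theta+\alpha),u_{\theta+\alpha}\rangle
&=t\sin\alpha-\int_0^\alpha r(\theta+\beta)\sin(\alpha-\beta)\dd\beta\\
&=t\sin\alpha-\bar r_\alpha(1-\cos\alpha),
\end{align*}
where $\bar r_\alpha$ is a value taken by $r$ on $[\theta,\theta+\alpha]$. This vanishes at $\alpha=\omega$, so $\tan(\omega/2)=t/\bar r_\omega$. Both claims on $\omega$ follow. Integrating over $0<\alpha<\omega$, we then find
\[
\Psi=\tfrac12t\omega^2-\tfrac16r(\theta)\omega^3+\mathrm o(t^3)=\big(2-\tfrac43\big)\,t^3r(\theta)^{-2}+\mathrm o(t^3).
\]
Finally, for $0<\alpha\le\min(1,t/\max r)$ we have $f_x(\theta+\alpha)\ge\frac34t\alpha-\frac12\alpha^2\max r\ge\frac14t\alpha$. Integrating over this range gives the lower bound on $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:smooth}: area, perimeter and vertices}

Let $\lambda\ge1$ and put $t=\lambda^{-1/3}y$ in \eqref{eq:exact}, so that $\mathrm dx=\lambda^{-2/3}y\dd y\dd\theta$. Write $p=p(\theta)$, $r=r(\theta)$ and $b=8p/(3r^2)$. By Lemmas~\ref{lem:weights} and~\ref{lem:smooth}, for fixed $(\theta,y)$ and $k=1,2$,
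\[
\lambda\Phi\longrightarrow by^3,\qquad
\lambda w_k\longrightarrow\frac{4p^k}{3r^3}\,y^3=\frac{p^{k-1}}{2r}\,by^3 .
\]
The same lemmas give $\lambda\Phi\ge c\min(y,y^3)$ and $\lambda w_k\le C(1+y)^2y^3$, so dominated convergence applies. Set
\[
Q(\theta)=\int_0^\infty ye^{-by^3}\dd y=\tfrac13\Gamma(\tfrac23)\,b^{-\frac23}=2^{-2}3^{-\frac13}\Gamma(\tfrac23)\,r^{\frac43}p^{-\frac23}.
\]
Since $\int_0^\infty by^4e^{-by^3}\dd y=\frac23Q(\theta)$, we obtain
\[
\lambda^{\frac23}E_0\longrightarrow\int_0^{2\pi}Q\dd\theta,\qquad
\lambda^{\frac23}E_1\longrightarrow\int_0^{2\pi}\frac{4}{3r}\,Q\dd\theta,\qquad
\lambda^{-\frac13}E_2\longrightarrow\int_0^{2\pi}\frac{16p}{3r}\,Q\dd\theta .
\]
As $\mathrm d\theta=r_s^{-1}\dd s$ and $p=\langle s,n_s\rangle$, these are (i), (ii) and (iii). \qed

\section{Answer to the Question: the polygonal case}\label{sec:polygon}

Let $K$ have vertices $a_1,\dots,a_n$ in anticlockwise order, with indices modulo $n$. Let $u_{\phi_i}$ be the outer normal of the $i$-th edge $[a_i,a_{i+1}]$. Then $p(\phi_i)=p_i$, and
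\begin{equation}\label{eq:fpoly}
f_x(\phi)=\langle x-a_i,u_\phi\rangle\quad\text{for }\phi\in[\phi_{i-1},\phi_i].
\end{equation}
Fix $\delta\in(0,1)$ smaller than the length of each arc $[\phi_{i-1},\phi_i]$. For $x\notin K$, the arc $I(x)$ contains at least one $\phi_i$, and exactly one if $\omega<\delta$. Thus $\R^2\setminus K$ is partitioned into the sets
\[
G=\{x:\omega(x)\ge\delta\}\qquad\text{and}\qquad S_i=\{x:\omega(x)<\delta,\ \phi_i\in I(x)\},\quad1\le i\le n .
\]

\subsection{The effect of adding a point}

\begin{lem}\label{lem:polygon}\leavevmode
\begin{enumerate}
\item[$(i)$] On $G$ we have $\Psi(x)\ge c\min_j\|x-a_j\|$.
\item[$(ii)$] The set $S_i$ is bounded. It has coordinates $(\omega,z)\in(0,\delta)\times(0,1)$, with $\omega=\omega(x)$, in which
\[
\mathrm dx=\ell_i^2\,z(1-z)\,e^{\OO(\omega)}\dd z\dd\omega,\qquad
\Psi=\tfrac12\ell_i\,z(1-z)\,\omega^2e^{\OO(\omega)} .
\]
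\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:polygon}]
(i) The directions $\phi_j$ cut $I(x)$ into at most $n+1$ arcs, one of which has length at least $\delta'=\delta/(n+1)$. By \eqref{eq:fpoly}, on that arc $f_x$ is a positive sinusoid of amplitude $\|x-a_j\|$ for some $j$. Its integral there is at least $(1-\cos\delta')\|x-a_j\|$.

(ii) The condition $\phi_i\in I(x)$ says that $x$ lies strictly beyond the line of the $i$-th edge. For such $x$, let $\beta$ and $\beta'$ be the angles of the triangle $a_ixa_{i+1}$ at $a_i$ and $a_{i+1}$, and let $\rho=\|x-a_i\|$ and $\rho'=\|x-a_{i+1}\|$. By \eqref{eq:fpoly}, for $0\le\alpha\le\delta$,
\[
f_x(\phi_i-\alpha)=\rho\sin(\beta-\alpha),\qquad f_x(\phi_i+\alpha)=\rho'\sin(\beta'-\alpha).
\]
Hence $x\in S_i$ if and only if $\beta+\beta'<\delta$, and in that case
\[
\omega=\beta+\beta',\qquad\Psi=\rho(1-\cos\beta)+\rho'(1-\cos\beta').
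\]
Define $z$ by $\beta=z\omega$ and $\beta'=(1-z)\omega$. The law of sines gives
\[
\rho=\ell_i\frac{\sin\beta'}{\sin\omega}=\ell_i(1-z)e^{\OO(\omega)},\qquad
\rho'=\ell_i\frac{\sin\beta}{\sin\omega}=\ell_i\,z\,e^{\OO(\omega)} .
\]
So $S_i$ is bounded, and the estimate of $\Psi$ follows from $(1-z)z^2+z(1-z)^2=z(1-z)$. At fixed $\beta$ we have $\partial\rho/\partial\beta'=\rho'/\sin\omega$. Polar coordinates at $a_i$ therefore give
\[
\mathrm dx=\rho\dd\rho\dd\beta=\frac{\rho\rho'}{\sin\omega}\dd\beta\dd\beta'=\rho\rho'\,\frac{\omega}{\sin\omega}\dd z\dd\omega,
\]
which has the stated form.
\end{proof}

\subsection{Proof of Theorem \ref{theo:polygon}: area, perimeter and vertices}

By Lemmas~\ref{lem:weights}(i) and~\ref{lem:polygon}(i), the contribution of $G$ to \eqref{eq:exact} is at most
\begin{equation}\label{eq:G}
C\lambda^k\sum_{j=1}^n\int_{\R^2}\|x\|^ke^{-c\lambda\|x-a_j\|}\dd x=\OO(\lambda^{k-2}),\qquad k=0,1,2.
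\end{equation}

Now fix $i$ and put $b=2\lambda p_i\ell_i$. Lemma~\ref{lem:weights}(ii) with $\phi_*=\phi_i$ and Lemma~\ref{lem:polygon}(ii) show that, on $S_i$,
\[
\lambda\Phi=b\,\omega^2z(1-z)\,e^{\OO(\omega)},\qquad w_k=\tfrac16p_i^k\omega^3e^{\OO(\omega)}\quad(k=1,2).
\]
We integrate in $z$ first. Define
\[
F(y)=\int_0^1z(1-z)e^{-yz(1-z)}\dd z,\qquad
J_m^\pm=\int_0^\delta\omega^m\,e^{\pm C\omega}F\big(e^{\mp C\omega}b\omega^2\big)\dd\omega .
\]
For a suitable $C$, the contribution of $S_i$ to $E_0$ lies between the two numbers $\ell_i^2J_0^\pm$. For $k=1,2$, its contribution to $E_k$ lies between the two numbers $\frac16(4\lambda p_i)^k\ell_i^2J_3^\pm$.

The function $F$ is bounded and decreasing on $[0,\infty)$. The substitution $q=z(1-z)$ gives
\begin{equation}\label{eq:F}
F(y)=2\int_0^{1/4}\frac{q\,e^{-yq}}{\sqrt{1-4q}}\dd q=2y^{-2}+\OO(y^{-3})\qquad(y\to\infty).
\end{equation}
Indeed, $(1-4q)^{-1/2}=1+\OO(q)$ for $q\le\frac18$, and the range $q>\frac18$ contributes $\OO(e^{-y/8})$.

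\medskip\noindent\emph{Proof of (i).}
Put $\omega=b^{-1/2}y$ in $J_0^\pm$. The integrand is at most $CF(cy^2)$, which is integrable by \eqref{eq:F}. By dominated convergence,
\[
b^{\frac12}J_0^\pm\longrightarrow\int_0^\infty F(y^2)\dd y=\frac{\sqrt\pi}{2}\int_0^1\sqrt{z(1-z)}\dd z=\frac{\pi^{3/2}}{16}.
\]
So the contribution of $S_i$ to $E_0$ is equivalent to $2^{-9/2}\pi^{3/2}\ell_i^{3/2}(\lambda p_i)^{-1/2}$. Summing over $i$ and adding \eqref{eq:G} proves (i).

\medskip\noindent\emph{Proof of (ii) and (iii).}
In $J_3^\pm$, the range $\omega\le b^{-1/2}$ contributes $\OO(b^{-2})$, because $F$ is bounded. On the remaining range we use \eqref{eq:F}:
\[
J_3^\pm=\OO(b^{-2})+\frac{2}{b^2}\int_{b^{-1/2}}^\delta\Big(1+\OO(\omega)+\OO\Big(\frac1{b\omega^2}\Big)\Big)\frac{\mathrm d\omega}{\omega}
=\frac{\log b+\OO(1)}{b^2}.
\]
Since $b^2=\frac14(4\lambda p_i)^2\ell_i^2$, the contribution of $S_i$ to $E_k$ is
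\begin{equation}\label{eq:edge}
\tfrac23\,(4\lambda p_i)^{k-2}\big(\log\lambda+\OO(1)\big),\qquad k=1,2.
\end{equation}
Summing over $i$ and adding \eqref{eq:G} proves (ii) and (iii). \qed

\medskip
Formula \eqref{eq:edge} also shows why the constant in (iii) does not depend on the origin, a point raised in \cite{CDE16}. To first order, the origin enters only through the local intensity $4\lambda p_i$ of the lines near the $i$-th edge. For $k=2$ this intensity survives only inside the logarithm.

\section{A further result: the Crofton cell}\label{sec:further}

Replace \eqref{eq:intensity} by $\lambda\dd h\dd\phi$ on $\{h>p(\phi)\}$. The resulting polygon is the zero cell of a stationary isotropic Poisson line process, conditioned to contain $K$. The proof of Proposition~\ref{prop:exact} applies with $\Phi=\Psi$ and with the factors $h_\alpha$ and $h_\beta$ replaced by $\frac14$. It gives
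\[
E_0=\int_{\R^2\setminus K}e^{-\lambda\Psi}\dd x,\qquad
E_k=\lambda^k\int_{\R^2\setminus K}(\omega-\sin\omega)\,e^{-\lambda\Psi}\dd x\quad(k=1,2).
\]
In particular $E_2=\lambda E_1$, which is the Efron-type identity of \cite[Section 7.2]{CDE16}. Lemmas~\ref{lem:smooth} and~\ref{lem:polygon} do not involve the intensity. Hence Theorems~\ref{theo:smooth} and~\ref{theo:polygon} hold for this cell, with the same proofs, once $\langle s,n_s\rangle$ and $p_i$ are replaced by $\frac14$. This recovers the six formulas stated in \cite[Section 7.2]{CDE16}, except that the factor $2^{-5/2}$ printed there for the area in the polygonal case should read $2^{-7/2}$.

\end{document}
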